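# Nonlinear Stability of de Sitter Spacetime in de Sitter Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the duality proposed between Snyder's model and de Sitter (dS) special relativity, the two scales are joined by a model of gravity with an $SO(1,4)$ Yang–Mills action. The dS-spacetime is known to solve this model and to attract nearby homogeneous, isotropic solutions. We prove that it is globally nonlinearly stable, with no symmetry assumed, with propagating torsion and with dust, although the kinetic energy is indefinite. Small data yield causally geodesically complete spacetimes. Their torsion and dS-curvature decay as $e^{-|t|/R}$, and this rate is sharp. The law of inertia of dS special relativity is restored at late times. We also construct future-stable solutions with arbitrarily large boundary data on every closed oriented 3-manifold. The proofs rest on a gauge in which the field equations are regular and symmetric hyperbolic across the projective boundary.

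## I. Introduction

In 1947 Snyder [1] obtained noncommuting coordinates from a dS-space of momenta. The same geometry, taken as spacetime, underlies dS special relativity [2]. There a free particle moves along a straight line in Beltrami coordinates and conserves a 5-d angular momentum. Guo, Huang, Tian, Wu, Xu and Zhou [3] matched the two theories item by item and conjectured a duality between the Planck length $\ell_P$ and the dS-radius $R$. Between the two scales they placed the $SO(1,4)$ Yang–Mills model of gravity [4], with coupling $g\sim\ell_P/R$.

This picture requires that a gravitating universe settle down to the spacetime of dS special relativity. In [3] it is shown that the dS-spacetime, and every vacuum Einstein space with $\Lambda=3/R^2$, solves the model. These solutions are torsion-free. But torsion propagates in the model, and the noncompact gauge group makes the kinetic energy indefinite (see, e.g., [5]). One must therefore ask whether they survive a perturbation.

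Several partial results have appeared since. The torsion-free vacuum solutions are exactly the Einstein spaces [6], whereas an expanding dust universe needs torsion [7]. Ao and Li [8] reduced the flat Robertson–Walker dust case to six ordinary differential equations and found a dS-attractor, with slowest exponent $-1/R$. This is the closest earlier result known to us. Static spherical weak fields were treated by Lu and Huang [9]. The local Cauchy problem for classes of Poincaré gauge theories was studied in [10].

Here we solve the stability problem without symmetry and without linearization.

1. All data near those of the dS-spacetime give spacetimes that are complete to the future and to the past. Their torsion and dS-curvature decay as $e^{-|t|/R}$, and no better rate holds.
2. The 5-d angular momentum of each dust particle converges to that of an inertial motion.
3. Every nondegenerate $\mathfrak{so}(1,4)$-valued 1-form on a closed oriented 3-manifold is the value at infinity of a future-stable vacuum solution.
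4. Every Einstein space with a smooth, closed, oriented future boundary is future stable under perturbations with torsion and dust.

In general relativity the corresponding theorems are due to Friedrich [11]; see [12] for dust and [13] for a recent treatment. They do not apply here, since the metric does not obey Einstein's equation. We do borrow Friedrich's strategy of reducing an infinite time interval to a finite one. We also borrow three of his devices [14]: a gauge with a conformal factor known in advance, the curvature as an independent unknown, and evolution along the matter flow. The new point is that the equations of dS-gravity have a regular form at infinity. The stress tensor has the wrong conformal weight for a Yang–Mills current, and the position vector in the dS-fibre supplies exactly the missing weight.

Section II recalls the model and derives an identity for its current. The regular form of the equations is found in Sec. III, and its Cauchy problem is solved in Sec. IV. Stability is proved in Sec. V, and solutions are built from the boundary in Sec. VI. Some remarks and two appendices close the paper.

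## II. The Model of de Sitter Gravity

### A. The gauge-like action and the field equations

We put $R=1$ and use the mostly-plus signature, opposite to that of [3]. The indices run as $a,b=0,\dots,3$ and $i,j=1,2,3$. All fields are smooth.

Let $\varepsilon_0,\dots,\varepsilon_4$ be an orthonormal basis of $\mathbb R^{1,4}$, with $\langle\varepsilon_0,\varepsilon_0\rangle=-1$. For vectors $x,y,z$ and for $X,Y\in\mathfrak{so}(1,4)$ set

$$
(x\barwedge y)z=x\langle y,z\rangle-y\langle x,z\rangle,\qquad (X,Y)=-\tfrac12\operatorname{tr}XY. \tag{2.1}
$$

Then $(X,x\barwedge y)=\langle x,Xy\rangle$. The coframe $e^a$ and the Lorentz connection $B^{ab}$ form the dS-connection $A$, with dS-curvature $F=dA+A\wedge A$:

$$
\begin{aligned}
A&=\tfrac12B^{ab}\,\varepsilon_a\barwedge\varepsilon_b+e^a\,\varepsilon_a\barwedge\varepsilon_4,\\
F&=\tfrac12(\mathcal R^{ab}-e^a\wedge e^b)\,\varepsilon_a\barwedge\varepsilon_b+T^a\,\varepsilon_a\barwedge\varepsilon_4 .
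\end{aligned}\tag{2.2}
$$

Here $\mathcal R^{ab}$ and $T^a$ are the curvature and torsion of $B^{ab}$. Thus $F=0$ precisely when the spacetime is locally that of dS special relativity.

As in [15], we let $SO(1,4)$ gauge transformations act on both $A$ and the unit vector $\xi$, which equals $\varepsilon_4$ in the Lorentz gauge (2.2). With $D=d+A$, the metric and the action are

$$
\mathbf g_{\mu\nu}=\langle D_\mu\xi,D_\nu\xi\rangle,\qquad
S=-\frac1{4\kappa}\int(F_{\mu\nu},F^{\mu\nu})\sqrt{-\mathbf g}\,d^4x+S_{\rm M}, \tag{2.3}
$$

where $\kappa\propto g^2$. On spacetime indices, $D_\mu$ acts by the Levi-Civita connection $\nabla$.

The matter is spinless dust with unit velocity $U$, and $\rho$ denotes $\kappa$ times its mass density. We have $\delta F=D\delta A$ and $\delta\mathbf g_{\mu\nu}=2(\delta A_{(\mu},D_{\nu)}\xi\barwedge\xi)$. Hence the Einstein-like and Yang-like equations of [3] combine into

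$$
D_\nu F^{\mu\nu}=J^\mu:=\Pi^{\mu\lambda}\,D_\lambda\xi\barwedge\xi, \tag{2.4}
$$

$$
\Pi^{\mu\nu}=\Theta^{\mu\nu}+\rho U^\mu U^\nu,\qquad
\Theta^{\mu\nu}=(F^{\mu\lambda},F^\nu{}_\lambda)-\tfrac14\mathbf g^{\mu\nu}(F_{\lambda\sigma},F^{\lambda\sigma}).
$$

With $p=\mathbf g(U,\cdot)$, the geodesic and continuity equations of the dust read

$$
i_U\,dp=0,\qquad \nabla_\mu(\rho U^\mu)=0. \tag{2.5}
$$

Where $\rho=0$, the field $U$ is just an auxiliary geodesic flow. The sign of $\rho$ will never be used, so the results hold for every $\kappa\ne0$.

### B. An identity for the dS-current

Let $F$ now be any $\mathfrak{so}(1,4)$-valued 2-form, and put

$$
N=dA+A\wedge A-F. \tag{2.6}
$$

Define $\Pi$ and $J$ as above, and assume only the continuity equation.

The tensor $S_{\mu\lambda\sigma}=\langle D_\mu D_\lambda\xi,D_\sigma\xi\rangle$ is antisymmetric in $\lambda,\sigma$, because $\nabla\mathbf g=0$. It also satisfies

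$$
S_{\sigma\mu\lambda}-S_{\mu\sigma\lambda}=\langle(F+N)_{\sigma\mu}\xi,D_\lambda\xi\rangle .
$$

Since $\Pi$ is symmetric, it follows that $\Pi^{\mu\lambda}S_{\mu\lambda\sigma}=((F+N)_{\sigma\mu},J^\mu)$. Therefore

$$
D_\mu J^\mu=\big[\nabla_\mu\Pi^\mu{}_\sigma+((F+N)_{\sigma\mu},J^\mu)\big]\,D^\sigma\xi\barwedge\xi .
$$

Direct differentiation gives

$$
\nabla_\mu\Pi^\mu{}_\sigma=-(F_{\sigma\mu},D_\nu F^{\mu\nu})-\tfrac12(F^{\mu\lambda},(DF)_{\sigma\mu\lambda})+\rho U^\mu(dp)_{\mu\sigma}.
$$

Combining the two formulas, we obtain

$$
\begin{aligned}
D_\mu J^\mu=\Big[&(N_{\sigma\mu},J^\mu)-(F_{\sigma\mu},D_\nu F^{\mu\nu}-J^\mu)\\
&-\tfrac12(F^{\mu\lambda},(DF)_{\sigma\mu\lambda})+\rho U^\mu(dp)_{\mu\sigma}\Big]\,D^\sigma\xi\barwedge\xi .
\end{aligned}\tag{2.7}
$$

## III. The Field Equations across the Projective Boundary

### A. The inertial gauge

Let $\Sigma$ be a closed, oriented spacelike hypersurface. It is parallelizable, so we may choose a Lorentz frame $e_a$ along it. Follow the autoparallels of $B^{ab}$ tangent to $e_0$, and transport the frame in parallel. Use their proper time $t$ as a coordinate, with $t=t_0$ on $\Sigma$. Near $\Sigma$ this gives

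$$
A(\partial_t)=H:=\varepsilon_0\barwedge\varepsilon_4 .
$$

After the gauge transformation $e^{tH}$ we have

$$
A(\partial_t)=0,\qquad \xi=\sinh t\,\varepsilon_0+\cosh t\,\varepsilon_4 .
$$

We call this the *inertial gauge*, since $\xi$ performs an inertial motion in the fibre. Every solution can be put in this gauge near $\Sigma$.

Define $\tau$ by $\tan\tau=\sinh t$. Then $dt=d\tau/\Omega$ and

$$
\xi=Z/\Omega,\qquad Z=\sin\tau\,\varepsilon_0+\varepsilon_4,\qquad \Omega=\cos\tau=1/\cosh t. \tag{3.1}
$$

At $\tau=\pm\pi/2$ the vector $Z$ is null, so it lies on the projective boundary of the fibre. Expand

$$
A=\tfrac12\Gamma^{ij}\,\varepsilon_i\barwedge\varepsilon_j+\theta^i\,\varepsilon_i\barwedge\varepsilon_4-K^i\,\varepsilon_i\barwedge\varepsilon_0+\beta H, \tag{3.2}
$$

where the coefficients are $\tau$-dependent 1-forms on $\Sigma$. Put $\zeta=(\varepsilon_0+\sin\tau\,\varepsilon_4)/\Omega$. The basis $(\zeta,\varepsilon_i,\xi)$ is orthonormal, $\zeta\barwedge\xi=H$, and

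$$
D\xi=\Omega^{-1}(\omega^0\zeta+\omega^i\varepsilon_i),\qquad
\omega^0=d\tau+\Omega\beta,\qquad \omega^i=\theta^i+\sin\tau\,K^i. \tag{3.3}
$$

Thus $e^a=\omega^a/\Omega$ and $\mathbf g=\Omega^{-2}\hat{\mathbf g}$, with $\hat{\mathbf g}=\eta_{ab}\omega^a\omega^b$. Let $X_a$ be the frame dual to $\omega^a$, so that $X_0=\partial_\tau$.

We call $A$ *admissible* if the $\omega^i$ form a coframe on $\Sigma$ and $\Omega^2\beta_i\beta_i<1$, where $\beta=\beta_i\omega^i$. This condition is open. Its second part says that the slices are spacelike, because $\hat{\mathbf g}^{-1}(d\tau,d\tau)=-1+\Omega^2\beta_i\beta_i$.

### B. The regular form of the equations

From (3.3),

$$
D\xi\barwedge\xi=\Omega^{-2}Q_a\omega^a,\qquad Q_0=\Omega H,\qquad Q_i=\varepsilon_i\barwedge Z. \tag{3.4}
$$

On the other hand $\sqrt{-\mathbf g}\,\Theta^{\mu\nu}=\Omega^2\sqrt{-\hat{\mathbf g}}\,\hat\Theta^{\mu\nu}$, where $\hat\Theta$ is formed with $\hat{\mathbf g}$. *The two powers of $\Omega$ cancel in the current.*

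For the dust, introduce $n$ and $v_i$ by

$$
\rho=\Omega^3n,\qquad U=\Omega u,\qquad u=\gamma X_0+\Omega v_iX_i,\qquad \gamma=\sqrt{1+\Omega^2v_iv_i}. \tag{3.5}
$$

Its 5-d angular momentum per unit mass is

$$
L:=D_U\xi\barwedge\xi=\gamma H+v_iQ_i,\qquad (L,L)=-1. \tag{3.6}
$$

Hence $\sqrt{-\mathbf g}\,J^\mu=\sqrt{-\hat{\mathbf g}}\,\hat J^\mu$, where

$$
\hat J=\hat\Theta^{ab}Q_b\,X_a+nL\,u. \tag{3.7}
$$

The 1-form $p$ is singular at $\Omega=0$, but its singular part is closed:

$$
p=-\frac{d\tau}{\Omega}+q,\qquad q=-\beta-\frac{\Omega\,v_iv_i}{1+\gamma}\,\omega^0+v_i\omega^i. \tag{3.8}
$$

Let ${\rm vol}=\omega^0\wedge\dots\wedge\omega^3$ and $F=\frac12F_{ab}\,\omega^a\wedge\omega^b$. Let $*F=\frac12F^{ab}\,i_{X_b}i_{X_a}{\rm vol}$ be the dual, which is conformally invariant. For $\Omega\ne0$, Eqs. (2.4) and (2.5) are equivalent to

$$
D{*F}=i_{\hat J}{\rm vol},\qquad i_u\,dq=0,\qquad d(n\,i_u{\rm vol})=0. \tag{3.9}
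$$

No negative power of $\Omega$ occurs in (3.9), so these equations make sense for all real $\tau$. A *regular solution* on an interval $I$ is a solution $(A,v,n)$ of (3.9) on $I\times\Sigma$, with $A(\partial_\tau)=0$, $A$ admissible and $F=dA+A\wedge A$. Its part with $|\tau|<\pi/2$ is a solution of the model.

## IV. The Cauchy Problem

Write $w=(A,F_{ab},v_i)$. In a fixed frame of $\Sigma$ this is a vector-valued function, and $\|\cdot\|$ denotes its Sobolev norm in $H^3(\Sigma)$.

*Data* at $\tau=\tau_0$ are values of $(w,n)$, with $A$ admissible, that satisfy the constraints

$$
N|_\Sigma=0,\qquad (D{*F}-i_{\hat J}{\rm vol})|_\Sigma=0. \tag{4.1}
$$

The bar denotes pull-back to the slice, so only tangential derivatives enter. Every regular solution induces data on each slice.

**Theorem 1.** *Let $\tau_0$ be any real number, the values $\pm\pi/2$ included.*

*(a) Data at $\tau_0$ determine a unique regular solution on an open interval containing $\tau_0$.*

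*(b) Let $\bar w$ belong to a regular solution on a compact interval $I\ni\tau_0$. There are $\delta_0,C>0$ with the following property. If data satisfy $\delta:=\|w-\bar w\|(\tau_0)\le\delta_0$, then their solution exists on a neighbourhood of $I$, and $\|w-\bar w\|\le C\delta$ on $I$.*

**Proof.** We treat $F_{ab}$ as independent of $A$.

*The reduced system.* Each of the forms $\vartheta=\omega^a,\beta$ equals $\ell(A)$ plus a constant multiple of $d\tau$. Here $\ell$ is a linear functional on $\mathfrak{so}(1,4)$ that depends smoothly on $\tau$. Define

$$
d'\vartheta:=d\tau\wedge(\partial_\tau\ell)(A)+\ell(F-A\wedge A)=d\vartheta-\ell(N). \tag{4.2}
$$

This expression contains no derivative of $w$. Let $d'=d$ on functions. Apply $d'$ by the Leibniz rule to $F$ and $*F$, expanded in the $\omega^a$, and to $q$, written as in (3.8). Let $D'$ be $D$ with $d$ replaced by $d'$. The reduced system is

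$$
\partial_\tau A=F_{0i}\,\omega^i, \tag{4.3}
$$

$$
i_uD'F=0,\qquad i_u\big(D'{*F}-i_{\hat J}{\rm vol}\big)=0, \tag{4.4}
$$

$$
d'q(u,X_j)=0. \tag{4.5}
$$

Every regular solution satisfies it. Since $i_ui_u{\rm vol}=0$, the density $n$ drops out of (4.4). The system is therefore closed in $w$, and the continuity equation causes no loss of derivatives.

*Hyperbolicity.* The principal part of (4.3) is $\partial_\tau A$. The derivatives of $w$ enter $d'q$ only through

$$
dv_i\wedge(\omega^i-\gamma^{-1}\Omega v_i\,\omega^0).
$$

The second factor annihilates $u$. Hence the principal part of (4.5) is $u(v_j)$. Admissibility gives $u(\tau)=\gamma-\Omega^2v_i\beta_i>0$.

In (4.4) only the $F_{ab}$ are differentiated. Let $(u,Y_j)$ be the orthonormal frame obtained from $X_a$ by the pure boost that takes $X_0$ to $u$. Put $\mathsf E_i=F(Y_i,u)$ and $\mathsf B_i=\frac12\epsilon_{ijk}F(Y_j,Y_k)$. For each of the ten Lie algebra components, $(\mathsf E,\mathsf B)=M\mathbf F$. Here $\mathbf F$ is the column of the six $F_{ab}$, and $M(\tau,v)$ is invertible. The principal part of (4.4) is the Maxwell operator

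$$
u(\mathsf E_i)-\epsilon_{ijk}Y_j(\mathsf B_k),\qquad u(\mathsf B_i)+\epsilon_{ijk}Y_j(\mathsf E_k),
$$

with the derivatives acting on $\mathbf F$ only. It has the form $W^\mu M\partial_\mu\mathbf F$ with symmetric matrices $W^\mu$, and multiplication by $M^t$ makes it symmetric. The eigenvalues of $W^\mu\partial_\mu\tau$ are

$$
u(\tau),\qquad u(\tau)\pm\Big(\sum_jY_j(\tau)^2\Big)^{1/2}.
$$

They are positive because $d\tau$ is timelike.

The principal part does not mix the ten components, so we may sum over them with a Euclidean inner product. The indefinite form (2.1) enters only the lower-order term $\hat\Theta$. Thus (4.3)–(4.5) is a quasilinear symmetric hyperbolic system

$$
\mathcal A^\mu(\tau,x,w)\,\partial_\mu w=\mathcal B(\tau,x,w),
$$

whose coefficients are smooth on the admissible set.

*Existence and estimates.* We use the standard theorem for such systems on a closed 3-manifold [16]. Smooth initial values have a unique smooth local solution. It continues as long as it stays in a compact part of the domain of the coefficients and its $C^1$ norm stays bounded.

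Given $w$, the last equation of (3.9) is a linear transport equation, which determines $n$ on the same interval. Appendix A shows that the constraints propagate, so that $(A,v,n)$ is a regular solution. This proves (a).

For (b), the difference $z=w-\bar w$ obeys

$$
\mathcal A^\mu(w)\,\partial_\mu z=\mathcal B(w)-\mathcal B(\bar w)-\big(\mathcal A^\mu(w)-\mathcal A^\mu(\bar w)\big)\partial_\mu\bar w .
$$

The right side is smooth in $(\tau,x,z)$ and vanishes at $z=0$. Since $H^3\subset C^1$, the usual energy $\mathcal E\simeq\|z\|^2$ satisfies $|d\mathcal E/d\tau|\le C'\mathcal E$ while $\|z\|$ is below a fixed small constant [16]. Gronwall's inequality gives $\|z\|\le C\delta$. For small $\delta_0$ that constant is never reached on $I$, and the continuation criterion applies. ∎

## V. Stability and the Recovery of de Sitter Special Relativity

### A. The late-time behaviour

Let $\mathcal D(t)$ be the supremum, over the slice, of the absolute values of all components of $T^a$ and $\mathcal R^{ab}-e^a\wedge e^b$ in the physical orthonormal frame $e_a$. It measures the departure from dS special relativity.

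**Theorem 2.** *Consider a regular solution on $[\tau_0,\pi/2]$, where $|\tau_0|<\pi/2$.*

*(a) With a numerical constant $C$,*

$$
\mathcal D\le Ce^{-|t|}\sup|F_{ab}|,\qquad |\rho|\le8e^{-3|t|}\sup|n|,\qquad |e^i(U)|\le2e^{-|t|}\sup|v| .
$$

*The Riemann tensor of $\mathbf g$ differs from that of constant curvature $1$ by $O(e^{-t})$.*

*(b) All causal geodesics of $\mathbf g$ and all causal autoparallels of $B^{ab}$ are future complete.*

*(c) Along each dust world line, in a dS-frame parallel along it, $L=L_\infty+O(e^{-t})$. Here $L_\infty$ is the 5-d angular momentum of an inertial particle of unit mass in dS-spacetime.*

**Proof.** (a) In the Lorentz gauge and the frame $e_a$, the components of the dS-curvature are $\Omega^2{\rm Ad}(e^{-tH})F_{ab}$. The map ${\rm ad}\,H$ is diagonalizable with eigenvalues $0,\pm1$, and $\Omega\le2e^{-|t|}$. This gives the first bound. The other two follow from (3.5).

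By the conformal transformation law, the frame components of the Riemann tensor of $\mathbf g$ are

$$
-\hat{\mathbf g}^{-1}(d\Omega,d\Omega)\,(\eta_{ac}\eta_{bd}-\eta_{ad}\eta_{bc})+O(\Omega),
$$

and $\hat{\mathbf g}^{-1}(d\Omega,d\Omega)=-1+O(\Omega^2)$.

(b) The slices are compact and spacelike, so $t\to\infty$ along every future inextendible causal curve. From (3.2),

$$
B^i{}_0=\langle\varepsilon_i,D\zeta\rangle=\frac{K^i+\sin\tau\,\theta^i}{\Omega}
=e^i+(1-\sin\tau)\frac{K^i-\theta^i}{\Omega}. \tag{5.1}
$$

The last term has components $O(e^{-2t})$ in the frame $e_a$. By (a), the Levi-Civita connection differs from $B^{ab}$ by $O(e^{-t})$.

Let $P^ae_a$ be the tangent of a future-directed causal geodesic or autoparallel, with affine parameter $\lambda$. In both cases

$$
\frac{dP^0}{d\lambda}\le-P^iP^i+C_1e^{-t}(P^0)^2,\qquad
cP^0\le\frac{dt}{d\lambda}=P^0-\Omega\beta_iP^i\le2P^0 .
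$$

Here $c>0$ by admissibility and compactness. Thus $d\ln P^0/dt\le C_1c^{-1}e^{-t}$, so $P^0$ is bounded above. Then $d\lambda/dt$ has a positive lower bound, and $\lambda\to\infty$.

(c) A dust world line is an integral curve of $u$, so it reaches $\tau=\pi/2$ smoothly and transversally. Both $A$ and $L$ are smooth there. In a parallel frame, $L$ is therefore smooth in $\tau$ up to $\pi/2$, and $\pi/2-\tau=O(e^{-t})$.

The limit $L_\infty$ is a decomposable bivector with $(L_\infty,L_\infty)=-1$. It spans a Lorentzian 2-plane. This plane cuts the dS-hyperboloid in a timelike geodesic with 5-d angular momentum $L_\infty$, which is a straight world line in Beltrami coordinates. ∎

The reflection $\tau\to-\tau$, $\varepsilon_0\to-\varepsilon_0$ gives the same statements to the past.

### B. Global stability of the dS-spacetime

Take $\Sigma=S^3$. Let $\bar A$ be given by (3.2) with $K^i=\beta=0$, with $\theta^i$ an orthonormal coframe of the unit sphere, and with $\Gamma^{ij}$ its Levi-Civita connection. This connection is flat. Hence $\bar w=(\bar A,0,0)$, $n=0$ is a regular solution for all real $\tau$. Its physical metric is the closed dS-cosmos $-dt^2+\cosh^2t\,\theta^i\theta^i$.

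**Theorem 3.** *Fix $\tau_0\in[-\pi/2,\pi/2]$. There are $\delta_0,C>0$ such that all data on $S^3$ with $\delta=\|w-\bar w\|(\tau_0)\le\delta_0$ give a solution of the model on $\mathbb R\times S^3$ with the following properties.*

*(a) It is globally hyperbolic. Its causal geodesics and autoparallels are complete in both time directions.*

*(b) It extends as a regular solution through both boundaries $\tau=\pm\pi/2$, and $\|w-\bar w\|\le C\delta$ for $|\tau|\le\pi/2$.*

*(c) For all $t\in\mathbb R$,*

$$
\mathcal D(t)+|e^i(U)|\le C\delta\,e^{-|t|},\qquad |\rho|\le C\delta\,e^{-3|t|}. \tag{5.2}
$$

**Proof.** Theorem 1(b), with $I=[-\pi/2,\pi/2]$, gives (b). The slices are compact and spacelike, hence Cauchy surfaces. Theorem 2 then gives (a). It also gives (c), once we show that $|n|\le C\delta$.

On each slice, the second constraint in (4.1) expresses $n\,u(\tau)L$ through $w$ and its first tangential derivatives. Every term contains a factor $F_{ab}$ or a derivative of it, so the expression is $O(\delta)$. Pairing with $L$ and using $(L,L)=-1$ gives the bound on $n$. ∎

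At $\tau_0=0$, with $e_0$ normal to $\Sigma$, the hypothesis has a direct meaning. It suffices that the induced coframe and Lorentz connection be $H^4$-close to their dS values, and that $F_{0i}$ and the dust velocity be $H^3$-small.

## VI. Solutions from the Projective Boundary

### A. Large data on any closed oriented 3-manifold

The constraints simplify at $\tau=\pi/2$, where $\omega^0=d\tau$, $u=\partial_\tau$ and $Q_0=0$. Admissibility means only that the $\omega^i=\theta^i+K^i$ form a coframe. In geometric terms, $A$ is a conformal Cartan connection on $\Sigma$.

The first constraint defines $F_{ij}$ as the curvature of $A$. With $E_i=F_{i0}$ we have $\hat\Theta^{0i}=(F_{ij},E_j)$, and the second constraint becomes

$$
{\rm div}_AE=nH+\big[(F_{ij},E_j)+nv_i\big]\,\varepsilon_i\barwedge(\varepsilon_0+\varepsilon_4). \tag{6.1}
$$

Here ${\rm div}_A$ is the gauge-covariant divergence in the metric $\omega^i\omega^i$. For given $A$, this equation is *linear and homogeneous* in $(E,n,nv)$.

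Call a regular solution on $[\tau_0,\pi/2]$ *future stable* if all data close enough to its own at $\tau_0$ give regular solutions on $[\tau_0,\pi/2]$ that stay close to it, in the sense of Theorem 1(b). All these solutions then have the properties in Theorem 2.

**Theorem 4.** *Let $\Sigma$ be any closed oriented 3-manifold. Let $A$ be any $\mathfrak{so}(1,4)$-valued 1-form on it for which $\theta^i+K^i$ is a coframe.*

*(a) Each solution $(E,n,v)$ of (6.1) gives the boundary data of a unique regular solution on some interval $[\tau_0,\pi/2]$, and this solution is future stable. All solutions regular at $\pi/2$ arise in this way. In particular, $E=n=v=0$ gives a vacuum solution for every $A$.*

*(b) The physical torsion of these solutions satisfies*

$$
\lim_{t\to\infty}e^t\,T^i(e_j,e_k)=2\big(d\omega^i+\Gamma^{il}\wedge\omega^l-\beta\wedge\omega^i\big)(X_j,X_k)\Big|_{\tau=\pi/2}. \tag{6.2}
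$$

*(c) Every vacuum Einstein space with $\Lambda=3$ and smooth future conformal boundary $\Sigma$ is, near that boundary, one of these solutions. It is therefore future stable in the full model.*

**Proof.** For (a), apply Theorem 1(a) at $\pi/2$ and then Theorem 1(b) at $\tau_0$. Conversely, the boundary values of a regular solution satisfy (4.1), and hence (6.1).

For (b), note that $T^i=\langle\varepsilon_i,F\xi\rangle$. Thus $T^i(e_j,e_k)=\Omega\langle\varepsilon_i,F_{jk}Z\rangle$, and $e^t\Omega\to2$. On the boundary, $DZ=\omega^i\varepsilon_i+\beta Z$. The $\varepsilon_i$-component of $FZ=DDZ$ is then the 2-form in (6.2).

Part (c) is proved in Appendix B. ∎

### B. Sharpness of the rate, and examples with dust

On $S^3$, start from $\bar A$ and add to $\Gamma^{ij}$ a small nonzero 1-form $\chi^{ij}=-\chi^{ji}$. Take $E=n=v=0$ at $\tau_0=\pi/2$. Theorem 3 gives a complete vacuum solution, whose data at $t=0$ are as close to $\bar w$ as we wish.

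By (6.2), the limit of $e^t\,T^i(e_j,e_k)$ is $2(\chi^{il}\wedge\theta^l)(X_j,X_k)$. This is nonzero, because a metric connection is determined by its torsion. So *the rate $e^{-|t|}$ for $\mathcal D$ in (5.2) cannot be improved*, even in vacuum. For the Einstein spaces of Theorem 4(c), in contrast, $F$ is the Weyl tensor and $\mathcal D=O(e^{-3t})$ [11].

For examples with dust, keep $A=\bar A$ on the boundary. In a parallel frame, (6.1) reads ${\rm div}\,E=nL$. This is solvable exactly when the total 5-d angular momentum $\int_{S^3}nL$ vanishes. For $v=0$ we have $L=\varepsilon_0\barwedge x$, where $x\in S^3\subset\mathbb R^4$ is the position vector. Hence every sufficiently small $n$ with $n(x)=n(-x)$ is the final density profile of a complete dust universe.

## VII. Concluding Remarks

The dS-spacetime was known to be a solution of dS-gravity [3] and an attractor among flat Robertson–Walker universes [8]. We have shown that it is stable under all small perturbations of the coframe, the connection and the dust. At late times the dS-curvature disappears and the law of inertia is restored. The approach to dS-spacetime is local, as in general relativity, since the boundary metric need not be round. Some restriction on the data is necessary: the Nariai spacetime solves the model, and its dS-curvature does not decay.

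The stability does not come from positivity of energy. Around $F=0$, in a parallel frame, the quadratic part of (2.3) describes ten Maxwell fields, six with one sign and four with the other. What controls them is that the entire history occupies a finite interval of $\tau$, on which the equations are regular.

Our results are classical and concern the large-scale side of the scheme of [3]. They do not prove the conjectured duality with the Planck scale. Nor do they remove the difficulty, found in [9], of joining a Schwarzschild–dS exterior to a regular weak source. They do show that, for an open set of initial data, dS special relativity emerges from the dynamics of dS-gravity.

## Appendix A: On the Propagation of the Constraints

Let $w$ solve (4.3)–(4.5) on $I\times\Sigma$, let $n$ solve the continuity equation, and let (4.1) hold at $\tau_0$. A 3-form annihilated by $u$ is a multiple of $i_u{\rm vol}$. By (4.4), there are thus $\mathfrak{so}(1,4)$-valued functions $\varphi,\psi$ with

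$$
D'F=\varphi\,i_u{\rm vol},\qquad D'{*F}-i_{\hat J}{\rm vol}=\psi\,i_u{\rm vol}. \tag{A1}
$$

We must show that $N$, $\varphi$ and $\psi$ vanish. Write $\approx$ for equality modulo linear combinations of their undifferentiated components, with coefficients smooth on all of $I\times\Sigma$.

Let $\ell^a$ be the functional belonging to $\omega^a$. For $\Phi=F$ or $*F$, Eq. (4.2) gives

$$
D\Phi-D'\Phi=\Phi_{ab}\,\ell^a(N)\wedge\omega^b. \tag{A2}
$$

Likewise $dq\approx d'q$. Since $(u,X_j)$ is a basis, (4.5) implies $i_ud'q=0$. Therefore

$$
DF\approx0,\qquad D{*F}-i_{\hat J}{\rm vol}\approx0,\qquad i_u\,dq\approx0. \tag{A3}
$$

*The equation for $N$.* The Bianchi identity $D(F+N)=0$ gives $dN\approx0$. Equation (4.3) says that $i_{\partial_\tau}N=0$. Hence

$$
\partial_\tau N=i_{\partial_\tau}dN\approx0. \tag{A4}
$$

*The equations for $\varphi$ and $\psi$.* We have $d(\ell^a(N))=d\tau\wedge(\partial_\tau\ell^a)(N)+\ell^a(dN)\approx0$. So $D$ of the right side of (A2) is $\approx0$. Moreover,

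$$
DD\Phi=(F+N)\wedge\Phi-\Phi\wedge(F+N)\approx0 .
$$

For $\Phi=F$ this is clear. For $\Phi=*F$ it follows from $[F_{ab},F^{ab}]=0$. Applying $D$ to (A1), we find

$$
u(\varphi)\,{\rm vol}\approx0,\qquad u(\psi)\,{\rm vol}\approx-D(i_{\hat J}{\rm vol}). \tag{A5}
$$

Now multiply (2.7) by $\sqrt{-\mathbf g}$. The densities formed from $J^\mu$, $F^{\mu\nu}$ and $\rho U^\mu$ equal their counterparts for $\hat{\mathbf g}$. Also $dp=dq$, and by (3.4), $\mathbf g^{\sigma\lambda}D_\lambda\xi\barwedge\xi=\hat{\mathbf g}^{\sigma\lambda}Q_\lambda$. With all metric operations taken in $\hat{\mathbf g}$, we obtain

$$
\begin{aligned}
D_\mu\hat J^\mu=\Big[&(N_{\sigma\mu},\hat J^\mu)-(F_{\sigma\mu},D_\nu F^{\mu\nu}-\hat J^\mu)\\
&-\tfrac12(F^{\mu\lambda},(DF)_{\sigma\mu\lambda})+n\,u^\mu(dq)_{\mu\sigma}\Big]\,Q^\sigma .
\end{aligned}\tag{A6}
$$

The derivation holds wherever $\Omega\ne0$, with $\xi=Z/\Omega$. Both sides are smooth, so (A6) holds at $\Omega=0$ as well. By (A3), its right side is $\approx0$. Altogether,

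$$
\partial_\tau N\approx0,\qquad u(\varphi)\approx0,\qquad u(\psi)\approx0. \tag{A7}
$$

This system is linear and homogeneous. Its principal part is diagonal and $u(\tau)>0$, so it is symmetric hyperbolic.

*The initial values.* The first constraint and $i_{\partial_\tau}N=0$ give $N=0$ at $\tau_0$. There $D'\Phi=D\Phi$ by (A2). The pull-back of $DF=-DN$ to the initial slice vanishes. So does that of $D{*F}-i_{\hat J}{\rm vol}$, by the second constraint. Since $u$ is transverse to the slice, $\varphi=\psi=0$ at $\tau_0$.

Uniqueness for (A7) gives $N=\varphi=\psi=0$ on $I\times\Sigma$. Then (A3) yields (3.9). ∎

## Appendix B: Einstein Spaces in the Inertial Gauge

Near a smooth future conformal boundary, a vacuum Einstein metric with $\Lambda=3$ has the normal form [17]

$$
\mathbf g=r^{-2}(-dr^2+h_r),
$$

where $h_r$ is smooth up to $r=0$ and $\partial_rh_r=0$ there.

Put $r=2e^{-t}=2\tan(\pi/4-\tau/2)$, so that $\Omega=r/(1+r^2/4)$. Then $\hat{\mathbf g}=-d\tau^2+\hat h$, with $\hat h=(1+r^2/4)^{-2}h_r$. This metric is smooth up to $\tau=\pi/2$, and $\partial_\tau\hat h=0$ there.

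The $t$-lines are geodesics orthogonal to the slices. We may therefore use them for the inertial gauge, with $\beta=0$ and $v=n=0$. For a parallel coframe $e^i$, the forms $\omega^i=\Omega e^i$ solve the linear equation

$$
\partial_\tau\omega^i=\tfrac12\,\omega^i\circ(\hat h^{-1}\partial_\tau\hat h).
$$

They form a smooth coframe up to the boundary, where $\partial_\tau\omega^i=0$.

The absence of torsion gives $B^i{}_0=\partial_te^i$. Solving (3.3) and (5.1), we get

$$
K^i=\Omega^{-1}\partial_\tau\omega^i,\qquad \theta^i=\omega^i-\sin\tau\,K^i .
$$

Both are smooth at $\pi/2$, since $\Omega$ has a simple zero there. The form $\Gamma^{ij}$ is the Levi-Civita connection of $\hat h$ in the coframe $\omega^i$, so it is smooth too. Thus $A$ is smooth and admissible up to the boundary.

Einstein spaces solve (2.4) [3]. Hence (3.9) holds for $\tau<\pi/2$, and at $\pi/2$ by continuity. ∎

## References

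[1] H. S. Snyder, Phys. Rev. **71** (1947) 38.

[2] K.-H. Look, C.-L. Tsou and H.-Y. Kuo, Acta Phys. Sin. **23** (1974) 225; H.-Y. Guo, C.-G. Huang, Z. Xu and B. Zhou, Phys. Lett. A **331** (2004) 1.

[3] H.-Y. Guo, C.-G. Huang, Y. Tian, H.-T. Wu, Z. Xu and B. Zhou, *Snyder's model – de Sitter special relativity duality and de Sitter gravity*, Class. Quantum Grav. **24** (2007) 4009.

[4] Y.-S. Wu, G.-D. Li and H.-Y. Guo, Kexue Tongbao **19** (1974) 509; P. K. Townsend, Phys. Rev. D **15** (1977) 2795.

[5] G. Mistretta and T. Prokopec, arXiv:2310.14827.

[6] C.-G. Huang, Y. Tian, X.-N. Wu and H.-Y. Guo, arXiv:0804.4339; C.-G. Huang and M.-S. Ma, arXiv:0906.2622.

[7] C.-G. Huang, H.-Q. Zhang and H.-Y. Guo, JCAP **10** (2008) 010, arXiv:0801.0905.

[8] X.-C. Ao and X.-Z. Li, *de Sitter gauge theory of gravity: an alternative torsion cosmology*, arXiv:1111.1801; see also arXiv:1108.2560.

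[9] J.-A. Lu and C.-G. Huang, arXiv:1305.6712.

[10] A. Dimakis, Ann. Inst. H. Poincaré Phys. Théor. **51** (1989) 371 and 389; R. D. Hecht, J. M. Nester and V. V. Zhytnikov, Phys. Lett. A **222** (1996) 37.

[11] H. Friedrich, Commun. Math. Phys. **107** (1986) 587; J. Differential Geom. **34** (1991) 275.

[12] M. Hadžić and J. Speck, arXiv:1309.3502; H. Friedrich, *Sharp asymptotics for Einstein-λ-dust flows*, arXiv:1601.04506.

[13] M. Leimbacher, arXiv:2605.03481.

[14] H. Friedrich, J. Geom. Phys. **17** (1995) 125; Class. Quantum Grav. **13** (1996) 1451; Phys. Rev. D **57** (1998) 2317.

[15] K. S. Stelle and P. C. West, Phys. Rev. D **21** (1980) 1466; J.-A. Lu and C.-G. Huang, arXiv:1306.3028.

[16] T. Kato, Arch. Rational Mech. Anal. **58** (1975) 181; M. E. Taylor, *Partial Differential Equations III* (Springer, 1996), Ch. 16, Secs. 1–2.

[17] C. Fefferman and C. R. Graham, *The Ambient Metric* (Princeton University Press, 2012), Ch. 4.
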